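\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\def\t{\mathbf{t}}
\def\z{\mathbf{z}}
\def\g#1{\langle #1\rangle}
\def\B#1{\underline{\mathbf{#1}}}

\begin{document}
\title{Binary Patterns in Binary Cube-Free Words:\\ A Short Proof without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merca\c{s}, Ochem, Samsonov, and Shur classified the binary patterns avoidable by binary cube-free words. They showed that each such pattern is avoided by a cube-free D0L-word and, except for $\sf xyxyx$, by exponentially many cube-free words. We give a short proof of this theorem that can be checked entirely by hand. The only external result used is that the Thue-Morse word is overlap-free.
\end{abstract}

\section{Introduction}

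A word \emph{meets} a pattern if it has a factor obtained by substituting non-empty words for the variables of the pattern; otherwise it \emph{avoids} the pattern. A set of patterns is \emph{2-avoidable} if an infinite binary word avoids all of them, and \emph{2-D0L-avoidable} if such a word can be generated by iterating a morphism. For an avoidable set one also asks how fast the number of avoiding words grows.

The first example is due to Thue \cite{Thue}: the Thue-Morse word avoids $\{{\sf xxx,xyxyx}\}$. The language avoiding this pair has polynomial growth \cite{RS}. The 2-avoidability of single binary patterns is settled (see \cite{Cas}), and the binary patterns avoided by the Thue-Morse word were described by Shur \cite{Shur} (see also \cite{AK}). Merca\c{s}, Ochem, Samsonov, and Shur \cite{MOSS} answered both questions for all pairs consisting of $\sf xxx$ and a binary pattern.

\begin{thrm}[Main theorem, \cite{MOSS}] \label{main}
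Let $P\in\{{\sf x,y}\}^*$.\\
1) The set $\{{\sf xxx},P\}$ is 2-avoidable if and only if, up to negation and reversal, $P$ has a factor in the list
\begin{equation} \label{list}
\sf xxx,\ xyxyx,\ xxyxxy,\ xxyxyy,\ xxyyxx,\ xxyyxyx,\ xyxxyxy,\ xyxxyyxy.
\end{equation}
2) If $\{{\sf xxx},P\}$ is 2-avoidable, then it is 2-D0L-avoidable.\\
3) If $\{{\sf xxx},P\}$ is 2-avoidable and $P\notin\{{\sf xyxyx,yxyxy}\}$, then the binary language avoiding this set has exponential growth.
\end{thrm}

The trivial entry $\sf xxx$ is left implicit in \cite{MOSS}. The proof given there establishes unavoidability by computer search. For avoidability it uses results on the Thue-Morse word and four more morphisms, three of them checked by computer. For growth it uses three insertion schemes, with long case analyses, and four computer-checked morphisms applied to ternary square-free words. We know of no other proof of the whole theorem; for the pattern $\sf xxyyxx$, Fici and Shallit \cite{FS} found further avoiding words with the help of an automatic prover.

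Our proof describes a word by the distances between its factors $00$ and $11$. In these terms each computer search for unavoidability becomes an argument of a few lines. Avoidability and growth are then proved together. Three patterns are handled by deleting, inserting, or flipping single letters of the Thue-Morse word. The other four are handled by one construction, which produces words with very few possible lengths of squares. We do not try to match the numerical growth bounds of \cite{MOSS}, which are not part of Theorem~\ref{main}.

Several ingredients come from \cite{MOSS}: the idea of modifying the Thue-Morse word and recognizing the modified places by short factors, the particular insertion in Lemma~\ref{ins}, and the reduction of $\sf xxyxxy$ to overlaps at the end of Lemma~\ref{del}. Our deletion creates the same local defect as the 23-letter insertion used there. That the Thue-Morse word avoids $\sf xxyxxy$ and $\sf xyxxyyxy$ is known \cite{Cas,Shur} and is reproved along the way. An unpublished 12-uniform morphism of Cassaigne for $\sf xxyxyy$ is mentioned in \cite{MOSS}; it may coincide with our 12-uniform morphism. Obtaining exponential growth from independent local choices is a standard device (see, e.g., \cite{RSW}).

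Section~\ref{prel} introduces the tools. In Sect.~\ref{class} we prove unavoidability and reduce Theorem~\ref{main} to two existence theorems, which are proved in Sect.~\ref{constr}.

\section{Preliminaries} \label{prel}

Words are over $\{0,1\}$ unless stated otherwise, and a \emph{Z-word} is a two-sided infinite word. The \emph{negation} $\bar w$ of a word or pattern $w$ exchanges its two letters. In an \emph{instance} of a pattern, $X$ and $Y$ denote the non-empty values of $\sf x$ and $\sf y$. The word $V$ is the \emph{root} of the square $VV$ and of the cube $VVV$. An \emph{overlap} is a word $cUcUc$, where $c$ is a letter and $U$ may be empty. A word has no overlaps exactly when it avoids $\sf xxx$ and $\sf xyxyx$.

If a language is closed under factors and has $C(n)$ words of length $n$, then $\lim C(n)^{1/n}$ exists; the growth is \emph{exponential} if the limit exceeds 1. To prove this, it suffices to exhibit $2^k$ words of length $O(k)$ for infinitely many $k$.

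A \emph{double} is an occurrence of $00$ or $11$, and its position is that of its first letter. A \emph{gap} is the distance between two consecutive doubles. Up to negation, the gaps $2,3,4,5$ correspond to the factors
$$
0011,\quad 00100,\quad 001011,\quad 0010100.
$$
Consecutive gaps are written in angle brackets, and $k^+$ stands for any gap of size at least $k$. For example, $0100110$ or its negation occurs in a cube-free Z-word exactly where $\g{3^+,2}$ does. The sequence of gaps determines a Z-word up to negation and shift.

\begin{lmm} \label{gaps}
1) A Z-word has no cube with a root of length at most 3 if and only if its gaps lie in $\{2,3,4,5\}$ and it contains neither $\g{3,3}$ nor $\g{3^+,3,3^+}$.\\
2) A cube-free Z-word does not contain $\g{5,5,3^+}$, and its sequence of gaps is not eventually periodic.
\end{lmm}

\begin{proof}
Up to negation, the gaps 1 and $6^+$ correspond to $000$ and $(01)^3$, the sequence $\g{3,3}$ to $(001)^3$ and $(100)^3$, and $\g{3^+,3,3^+}$ to $(010)^3$. (A Z-word without $(01)^3$ has infinitely many doubles on each side.) The sequence $\g{5,5,3^+}$ yields $(10010)^3$. If the gaps are eventually periodic, then so is the word.
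\end{proof}

Divide the positions of a word into $n$ \emph{columns} according to their residues modulo $n$. A \emph{reading} keeps all letters of one column, and keeps or erases each other letter depending only on its value and its column.

\begin{lmm} \label{read}
If the values of all variables in an instance of a pattern have lengths divisible by $n$, then a reading turns this instance into an instance of the same pattern.
\end{lmm}

\begin{proof}
All occurrences of a variable start in the same column, so they are read as the same word. This word is non-empty because one column is kept entirely.
\end{proof}

The \emph{Thue-Morse morphism} is given by $\theta(0)=01$, $\theta(1)=10$. The \emph{Thue-Morse word} $\theta^\infty(0)$ has no overlaps \cite{Thue}. Its set of factors is closed under reversal, since the words $\theta^{2k}(0)$ are palindromes.

\section{Avoidable and unavoidable patterns} \label{class}

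\begin{lmm} \label{four}
Suppose that $P$ has no factor from \eqref{list}, up to negation and reversal. Then, up to the same symmetries, $P$ is a factor of one of the patterns
\begin{equation} \label{max}
\sf xxyxx,\quad xyxyyx,\quad xyxxyyx,\quad xyxxyx.
\end{equation}
\end{lmm}

\begin{proof}
We count the doubles of $P$. If there are none, then $P$ is a factor of $\sf xyxy$, up to negation.

If there is one, then $P=\alpha\,{\sf xx}\,\beta$, where $\alpha$ is a suffix and $\beta$ is a prefix of $\sf yxy$. If $|\alpha|,|\beta|\le2$, then $P$ is a factor of $\sf xyxxyx$. Otherwise we may assume $|\alpha|=3$. Then $|\beta|\le1$, as $\sf yxyxxyx$ is excluded, so $P$ is a factor of $\sf yxyxxy$, the negation of $\sf xyxyyx$.

Let $P$ have at least two doubles. A gap $4^+$ would give $\sf xxyxyy$ or $\sf xyxyx$. A gap 3 gives $\sf xxyxx$, which has no allowed extension. Otherwise all gaps equal 2, and there is only one, as $\sf xxyyxx$ is excluded. So $P=\alpha\,{\sf xxyy}\,\beta$. Since $\sf xxyyxyx$ is excluded, $\alpha$ is a suffix and $\beta$ is a prefix of $\sf xy$. Since $\sf xyxxyyxy$ is excluded, we may assume $|\beta|\le1$, and $P$ is a factor of $\sf xyxxyyx$.
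\end{proof}

\begin{thrm} \label{unav}
Every cube-free Z-word meets all four patterns \eqref{max}.
\end{thrm}

\begin{proof}
Let $\z$ be a cube-free Z-word. One of $00$, $11$ occurs in it infinitely often, so $\z$ meets $\sf xxyxx$. We show that if $\z$ avoids one of the other patterns, then its gaps are eventually periodic, contrary to Lemma~\ref{gaps}. Instances are written up to negation.

\smallskip
\emph{The pattern $\sf xyxyyx$.} A gap $4^+$ gives the instance $010110$, and $\g{3,2,2}$ gives the instance with $X=00$, $Y=1$. So all gaps are 2 or 3, and each 3 is followed by $\g{2,3}$. The gaps are eventually periodic.

\smallskip
\emph{The pattern $\sf xyxxyyx$.} The sequence $\g{3^+,2}$ gives the instance $0100110$. So, unless all gaps equal 2, from some point on they are all at least 3. By Lemma~\ref{gaps}, they are then eventually 4 or 5, with no two adjacent 5's. But $\g{5,4,4^+}$ gives the instance with $X=0$, $Y=101$. Hence all gaps are eventually 4.

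\smallskip
\emph{The pattern $\sf xyxxyx$.} The sequences $\g{3^+,3^+}$, $\g{2,2}$, and $\g{2,4,2}$ give the instances with $(X,Y)=(0,1)$, $(1,00)$, and $(01,10)$, respectively. So gaps 2 alternate with gaps from $\{3,5\}$. Cut $\z$ in the middle of each $0011$ and $1100$. The pieces come alternately from $\{00100,0010100\}$ and from $\{11011,1101011\}$. Suppose that two pieces separated by a single piece $D$ are equal, say to $C\in\{00100,0010100\}$. Then $\z$ contains $1011\,CDC\,1101$, which begins with
$$
(1011\,C\,1)^2\ \text{ if } D=11011,\qquad (1011\,C\,110)^2\ \text{ if } D=1101011.
$$
These are instances with $X=1$ and $X=10$. So such pieces always differ, and the sequence of pieces has period 4.
\end{proof}

The next two theorems are proved in Sect.~\ref{constr}.

\begin{thrm} \label{A}
Each of the patterns $\sf xxyxxy$, $\sf xyxyxx$, $\sf xyxxyyxy$ is avoided by the Thue-Morse word and by exponentially many cube-free words.
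\end{thrm}

\begin{thrm} \label{Bthm}
Each of the patterns $\sf xxyxyy$, $\sf xxyyxx$, $\sf xyxxyxy$, $\sf xxyyxyx$, as well as its reversal, is avoided by a cube-free D0L-word and by exponentially many cube-free words.
\end{thrm}

\begin{proof}[Proof of Theorem~\ref{main}]
A word avoiding a factor of $P$ avoids $P$. Negating a pattern does not change the avoiding language, and reversing a pattern reverses the language. If $\{{\sf xxx},P\}$ is 2-avoidable, then by compactness some Z-word avoids it. By Lemma~\ref{four} and Theorem~\ref{unav}, $P$ then has a factor from \eqref{list}. The converse and statement~2 follow from Thue's theorem and Theorems~\ref{A} and~\ref{Bthm}.

These two theorems also give statement~3 when $P$ has one of the last six factors in \eqref{list}. In the remaining cases $P$ contains $\sf xxx$ or properly contains $\sf xyxyx$, up to negation. Then, up to symmetry, $P$ contains $\sf xyxyxx$, $\sf xxx$, or $\sf xyxyxy$. The last two patterns are avoided by all cube-free words, so Theorem~\ref{A} applies in each case.
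\end{proof}

\section{Avoiding words and their growth} \label{constr}

\subsection{Editing the Thue-Morse word}

Let $\t$ be the Z-word obtained as the limit of $\theta^{2k}(1)\theta^{2k}(0)$, with the right half starting at position 1. It has the same factors as the Thue-Morse word, and so does the Z-word formed by its letters in odd positions. All doubles of $\t$ are in even positions, so all gaps are 2 or 4. The gaps 2 come in runs of exactly two, because $\g{2,2,2}$ and $\g{4,2,4}$ give the overlaps $100110011$ and $1001011001011$.

The word $\t$ is a product of blocks $\theta^6(0)$ and $\theta^6(1)$. We consider three \emph{edits} of the block $\theta^6(0)$: deleting its 27th letter, inserting 1 after its 12th letter, and flipping its 14th letter. They affect the beginning of the block as follows.
\begin{center}\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Edit&Letters&Gaps\\
\hline
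none&$0110\,1001\,1001\,0110\,1001\,0110\,0110\,1001\,1001\,0110$&$4,2,2,4,4,4,2,2,4,2,2,4$\\
deletion&$0110\,1001\,1001\,0110\,1001\,0110\,0\B10\,1001\,1001\,0110$&$4,2,2,4,4,4,2,\mathbf5,2,2,4$\\
insertion&$0110\,1001\,1001\,\B1\,0110\,1001\,0110\,0110\,1001\,1001\,0110$&$4,2,2,\mathbf2,\mathbf3,4,4,2,2,4,2,2,4$\\
flip&$0110\,1001\,1001\,0\B010\,1001\,0110\,0110\,1001\,1001\,0110$&$4,2,2,\mathbf3,\mathbf5,4,2,2,4,2,2,4$\\
\hline
\end{tabular}
\end{center}
In each of the next three lemmas, $\z$ is obtained from $\t$ by applying one kind of edit to an arbitrary, possibly empty, set of blocks $\theta^6(0)$. The underlined letter of each edited block is called \emph{marked}. All claims about the gaps of $\z$ can be read off the table.

\begin{lmm} \label{del}
For deletions, $\z$ is cube-free and avoids $\sf xxyxxy$.
\end{lmm}

\begin{proof}
Doubling the marked letters restores $\t$. A marked letter is preceded by $00$ and followed by $0100$. The words $00101100\B10$ (gaps $\g{4,2,3^+}$) and $0\B1010$ (gap 5) occur in $\z$ only with the underlined letter marked. Suppose that an inner letter of an occurrence of a word $H$ is marked. Then either $H$ contains one of these two words at that place, or $H$ is a suffix of $0101100\B10$ or of $0101100\B101$. Call such suffixes, having the underlined letter as an inner letter, \emph{exceptional}. All occurrences of a non-exceptional word $H$ thus carry the same marks on their inner letters. Doubling these letters gives a factor $\hat H$ of $\t$.

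\smallskip
\emph{Claim. No square $VV$ in $\z$ has a root beginning with $1010$.}

Such a root is not exceptional. The word $\hat V$ begins with $1010$, so in $\t$ it is always preceded by 1. If $V$ ends with 1, then the two central letters of $VV$ are unmarked, and $\t$ contains the overlap $1\hat V\hat V$. If $V$ ends with 0, then the second $V$ begins with a marked letter. Hence $V$ ends with $00$, and $\t$ contains the overlap $1\hat V1\hat V1$. This proves the claim.

\smallskip
Now let $cUcUc$ be an overlap in $\z$, and put $H=cUc$. The middle $c$ is unmarked, since otherwise $cU$ would end with $00$ and begin with $1010$, contrary to the claim. If $H$ were not exceptional, restoring $\t$ would therefore give an overlap. So $H$ is an exceptional word with equal first and last letters:
$$
010;\quad 0010;\quad 100101;\quad 0110010,\ 1100101;\quad 010110010,\ 101100101.
$$
The overlaps given by the last four groups contain $\g3$, $\g{5,4^+}$, $\g{2,4,2,3^+}$, and $010101$, respectively, none of which occurs in $\z$. Thus $01010$ is the only possible overlap in $\z$. In particular, $\z$ is cube-free.

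Suppose that $\z$ contains $c\,XXYXXY$, where $c$ is a letter, and let $d$ be the last letter of $Y$. Then $c\ne d$, as there are no long overlaps. So one of the factors $cXX$, $dXX$ is an overlap, and $X=10$. This contradicts the claim for $V=XXY$.
\end{proof}

\begin{lmm} \label{ins}
For insertions, $\z$ is cube-free and avoids $\sf xyxyxx$.
\end{lmm}

\begin{proof}
Erasing the marked letters restores $\t$. The words $0011001\B1$ (gaps $\g{2,2,2}$) and $1\B1011$ (gap 3) occur in $\z$ only with the underlined letter marked. As before, all occurrences of a word $H$ carry the same marks after their first letter, unless $H$ is a suffix of $011001\B1$, $011001\B10$, or $011001\B101$ that contains $1\B1$.

Let $cUcUc$ be an overlap in $\z$ and $H=cUc$. If the two copies of $Uc$ carry the same marks, then erasing leaves an overlap in $\t$, because a marked letter repeats the unmarked letter before it. So $H$ is one of the above suffixes:
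$$
0110,\ 1101;\quad 10011,\ 00110;\quad 11,\ 110011;\quad 1001101;\quad 01100110,\ 11001101.
$$
The overlaps given by the last three groups contain $111$, $\g{2,4,2,3^+}$, and $\g{3,2}$, respectively, none of which occurs in $\z$. The first two groups give overlaps of periods 3 and 4, containing $\g3$ and $\g{2,2,2}$. By the table, the maximal factors with these periods are
$$
01101101,\ \text{followed by } 00,\qquad\text{and}\qquad 1001100110,\ \text{followed by } 11.
$$
They are too short to contain cubes. In an instance of $\sf xyxyxx$, the prefix $XYXYX$ would lie in one of them, with $|XY|$ equal to the period, so $|X|\le2$. But no such prefix is followed by $X$: each of the four overlaps is followed by the negation of its last letter, and neither maximal factor is followed by its last two letters.
\end{proof}

\begin{lmm} \label{flip}
For flips, $\z$ is cube-free and avoids $\sf xyxxyyxy$.
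\end{lmm}

\begin{proof}
The gaps 2 still come in pairs, and odd gaps occur only within $\g{2,3,5,4}$. The only doubles in odd positions are those between a gap 3 and a gap 5. Hence all occurrences of a factor with two doubles start in positions of the same parity. Also, a root without doubles has length at most 3, since otherwise its square contains a gap $6^+$ or $\g{5,5}$. We use the reading with $n=2$ that keeps only the odd positions. It does not see the flips, so it turns factors of $\z$ into factors of $\t$.

By Lemma~\ref{gaps}, the root $V$ of a cube in $\z$ has length at least 4, so it contains a double. Then $VV$ contains two doubles, $|V|$ is even, and Lemma~\ref{read} gives a cube in $\t$. So $\z$ is cube-free.

Let $XYXXYYXY$ be a factor of $\z$. We show that $|X|$ and $|Y|$ are even. The word $XY$ occurs at the offsets $0$, $2|X|+|Y|$, and $3|X|+3|Y|$, so we are done if it has two doubles. Otherwise one of $X,Y$ has no double. Call it $Z$, taking a shortest one if there is a choice, and call the other one $W$. Then $|W|\ge|Z|$, and $WW$, $WZW$, $WZZW$ are factors of $\z$. Up to negation there are three cases.

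\emph{Case 1: $Z=0$.} If $W=1$, the instance contains $\g{3^+,2,3^+}$, which is impossible. Otherwise $W$ begins with $10$ and ends with $01$. Then $WZW$ contains $01010$, so $W$ begins with $100$ and ends with $001$. Now $WZZW$ contains $\g{3,3}$, a contradiction.

\emph{Case 2: $Z=01$.} The factor $0101$ occurs only within $0\,0101\,1$, $0\,0101\,00$, or $11\,0101\,1$. In $WZZW$, the last two options would force $000$ or $111$ in $WW$. So $W$ begins with 1 and ends with 0, and $XY$ has a double where $X$ meets $Y$. Hence $W$ has no double, and $|W|$ is even, as is $|Z|$.

\emph{Case 3: $Z=010$.} Since a gap 3 occurs only within $\g{2,3,5}$, the factor $WZZW$ shows that $W$ begins with 1. If $W$ ends with 0, the same fact shows that $W$ begins with $100$ and ends with $110$, so $W$ has two doubles. If $W$ ends with 1, then $WZW$ contains $10101$, so $W$ ends with $11$ and $WW$ contains $111$. Both options are impossible.

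By Lemma~\ref{read}, an instance in $\z$ therefore yields an instance of half the length in $\t$. Applying this to $\z=\t$ and a shortest instance, we see that $\t$ has no instances. Hence neither has $\z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The three lemmas apply in particular to $\z=\t$. Moreover, a product of $3k$ consecutive blocks of $\t$ contains at least $k$ blocks $\theta^6(0)$. Editing them independently gives $2^k$ distinct avoiding words of length $O(k)$.
\end{proof}

\subsection{Mapping words to products of tiles}

We use two palindromes $A$ and $B$. The first is $A=00100$, and the second depends on the pattern:
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Patterns&$B$&Gaps in $B$&$n=|AB|$\\
\hline
$\sf xxyxyy,\ xxyyxx,\ xyxxyxy$&$B_1=0010100$&$5$&12\\
$\sf xxyyxyx$&$B_2=0010010110100100$&$3,4,4,3$&21\\
\hline
\end{tabular}
\end{center}
The words $A,B,\bar A,\bar B$ are called \emph{tiles}. A Z-word over $\{a,b\}$ is \emph{admissible} if it is given as a product of the words $ab$, $ba$, $aabb$ and contains neither $aaa$ nor $bbb$. Cut it into \emph{pairs} $ab$, $ba$, $aa$, $bb$, and replace them by $A\bar B$, $B\bar A$, $A\bar A$, $B\bar B$, respectively. In the next two lemmas, $\z$ is a Z-word obtained in this way.

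The gaps of $\z$ are the gaps inside the tiles, separated by a single gap 2 at each \emph{border} between tiles. So $0011$ and $1100$ occur exactly at the borders. We use $n$ columns, numbered so that the images of $ab$, $ba$, $aabb$ start in column 1. The image of a pair then starts in column 11 if the pair is $bb$, and in column 1 otherwise.

\begin{lmm} \label{squares}
If $VV$ is a factor of $\z$, then $|V|\le3$, or $n$ divides $|V|$, or $B=B_2$ and $|V|=10$. If $VVV$ is a factor of $\z$, then $n$ divides $|V|$.
\end{lmm}

\begin{proof}
By Lemma~\ref{gaps}, there are no cubes with $|V|\le3$. Let $p=|V|\ge4$.

Suppose that $V$ contains neither $0011$ nor $1100$. Then, up to negation, $VV$ is a factor of $1\,C\bar C'\,0$ with $C,C'\in\{A,B\}$. The words $1A1$, $1B_11$, $1B_21$ have no squares with roots longer than 3, by inspection. So $VV$ contains the factor $0011$ at the border, and its centre is within one letter of the border. By mirror symmetry, we may assume that the centre is not to the left of the border. Then $V$ is a suffix of $1C$ beginning with $1101$, or a suffix of $1C1$ beginning with $101$. The candidates are $101001$ for $B_1$, and $110100100$, $101001001$, $101101001001$ for $B_2$. None of them matches the letters following the centre, a contradiction.

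So $V$ contains $0011$ or $1100$, and the shift by $p$ takes a border to a border an even number of tiles away. Starting from these two borders, compare the tiles in both directions as long as they coincide. Let $U$ be the word over $\{a,b\}$, possibly empty or infinite, that describes the coinciding tiles. If $U$ has at least three letters, then it contains a pair. The two images of this pair start in the same column, so $n$ divides $p$.

Let $|U|\le2$. Then the admissible word has a factor $UDU$ such that $|UD|$ is even and the tiles of $UD$ have total length $p$. The words $A11$ and $B$ have a longest common prefix of length 4 for $B_1$ and 6 for $B_2$, and symmetrically for suffixes. Thus, outside the tiles of $U$, the agreement of $\z$ with its shift extends over at most 8 letters for $B_1$ and at most 12 letters for $B_2$. This agreement covers $V$, so the same bounds hold for the total length of the tiles of $D$. Hence $|D|\le1$, or $B=B_2$ and $D=aa$.

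Since $UDU$ contains neither $aaa$ nor $bbb$, a non-empty $U$ gives $UD\in\{ab,ba,bbaa\}$, and $n$ divides $p$. An empty $U$ gives $B=B_2$, $D=aa$, and $p=10$. In this case the agreement has length at most $12<2p$, so $VV$ does not extend to $VVV$.
\end{proof}

\begin{lmm} \label{div}
Let $P$ be one of the patterns assigned to $B$ in the table. In every instance of $P$ in $\z$, both $|X|$ and $|Y|$ are divisible by $n$.
\end{lmm}

\begin{proof}
By Lemma~\ref{squares}, if $r$, $s$, and $r+s$ are lengths of roots of squares in $\z$, then either $n$ divides $r$ and $s$, or $r+s\le3$. This settles three patterns. We list the short instances up to negation, omitting those that contain $000$ or $111$.

For $\sf xxyxyy$, the words $X$, $Y$, $XY$ are roots. The instances with $|XY|\le3$ are $001011$, $001001010$, and $010100100$. They contain $\g4$, $\g{3,5}$, and $\g{5,3}$, which do not occur for $B_1$.

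For $\sf xyxxyxy$, the words $X$, $XY$, $XYX$ are roots. The only instance with $|XYX|\le3$ is $0100101$. It contains $\g{3^+,4^+}$, which does not occur for $B_1$.

For $\sf xxyyxyx$, the words $X$, $Y$, $YX$ are roots. An instance with $|YX|\le3$ begins with $0011010$, $001010$, or $010100$. So it contains $\g{2,4^+}$ or $\g5$, which do not occur for $B_2$.

\smallskip
It remains to consider $\sf xxyyxx$. Here $B=B_1$, so gaps 2 alternate with gaps from $\{3,5\}$. Let $Z$ be the shorter of $X,Y$, and let $W$ be the other one. Both $ZZWW$ and $WWZZ$ are factors of $\z$. By Lemma~\ref{squares}, it suffices to exclude $|Z|\le3$. We argue up to negation.

\emph{Case 1: $Z=0$.} Then $W$ begins and ends with 1, so $WW$ has a double at its centre. If $W$ has no double, then $ZZWW$ contains the even gap $|W|+1$. So $W=1$, and the instance contains $\g{2,2}$, which is impossible. If $W$ has a double, then the gaps before and after $ZZ$ exceed by 1 the gaps before and after the central double of $WW$. One of the latter is 3 or 5, so $\z$ has a gap 4 or 6, a contradiction.

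\emph{Case 2: $Z=01$.} The factor $0101$ occurs only within $110\,0101\,0011$ and $0011\,0101\,100$. So $WW$ ends with $110$ or $0011$, and begins with $0011$ or $100$. This forces $|W|\ge4$. At its centre, $WW$ then contains $000$, $111$, $\g4$, or $\g{2,2,2}$, a contradiction.

\emph{Case 3: $|Z|=3$.} The word $010010$ does not occur in $\z$. The words $001001$ and $100100$ occur only within $11\,001001\,1$ and $1\,100100\,11$. So $WW$ contains $111$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
Fix a pattern $P$ and the corresponding $B$. Use the reading that keeps all letters in column 8 and the 1's in column $n-2$. The letters it keeps are underlined below.
\begin{center}\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Word&Image for $B_1$&Image for $B_2$\\
\hline
$ab$&$0010011\B01011$&$0010011\B01101001011011$\\
$ba$&$0010100\B11011$&$0010010\B11010010011011$\\
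$aabb$&$0010011\B01\B100\ 1010011\B01011$&$0010011\B01100100101\B101\ 0010011\B01101001011011$\\
\hline
\end{tabular}
\end{center}
So the images of $ab$, $ba$, and $aabb$ are read as $0$, $1$, and $010$.

Take a finite binary word $w$ and choose some disjoint occurrences of $00100$ in it. In each of them replace the middle $010$ by $aabb$; then replace every other 0 by $ab$ and every other 1 by $ba$. Each $aabb$ has $ab$ on both sides, so padding with copies of $ab$ gives an admissible Z-word. Let $v$ be the product of tiles corresponding to the unpadded word. The reading turns $v$ into $w$. By Lemmas~\ref{squares}, \ref{div}, and~\ref{read},
\begin{equation} \label{key}
\text{if $w$ avoids $\{{\sf xxx},P\}$, then so does $v$.}
\end{equation}

If no occurrences are chosen, then $v=f(w)$ for the $n$-uniform morphism
$$
f(0)=A\bar B,\qquad f(1)=B\bar A.
$$
By \eqref{key} and induction, all words $f^k(0)$ and $f^k(1)$ avoid $\{{\sf xxx},P\}$. Since $f(0)$ begins with 0, we get the avoiding D0L-word $f^\infty(0)$. Since $f(1)$ ends with 1, the morphism with reversed images generates, from the letter 1, a cube-free D0L-word avoiding the reversal of $P$.

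Finally, let $w=f^{k+1}(0)$. The cube-free word $f^k(0)$ has at least $m=\lfloor n^k/3\rfloor$ zeroes, and $f(0)$ begins with $00100$. So $w$ has $m$ disjoint occurrences of $00100$. Their subsets give $2^m$ distinct words $v$ of length at most $n^{k+2}=O(m)$. By \eqref{key}, these words avoid $\{{\sf xxx},P\}$, and their reversals are cube-free and avoid the reversal of $P$.
\end{proof}

\end{document}
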